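\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A Linear Degree Bound in the Differential L\"uroth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be an ordinary differential field of characteristic $0$, and let $\cG\subseteq\cF\langle u\rangle$ be generated by differential rational functions of order at most $e$ and degree at most $d$. By a theorem of Ritt and Kolchin, $\cG=\cF\langle v\rangle$ for some $v$. Earlier bounds for the degree of $v$ are exponential in $e$. We prove that $\deg v\le 16(e+2)^2d$, whatever the number of generators. The same bound holds for subfields of differential transcendence degree one in several indeterminates. We also construct fields with $e$ arbitrarily large and $\deg v>ed/8$. Thus the degree is linear in $d$ for each fixed order, but no bound $Cd$ holds with an absolute constant $C$.
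\end{abstract}

\section{Introduction}

L\"uroth's theorem \cite{Luroth} says that every subfield $k(v_1,\dots,v_n)\ne k$ of $k(u)$ is generated by one rational function $v$. Degrees multiply under composition, so $\deg v$ is at most the degree of any nonconstant $v_j$.

Ritt \cite{Ritt} and Kolchin \cite{Kolchin2,Kolchin3} proved the differential analogue. If $\cF$ is an ordinary differential field of characteristic $0$ and $u$ is a differential indeterminate, every differential field $\cG$ with $\cF\subsetneq\cG\subseteq\cF\langle u\rangle$ has the form $\cF\langle v\rangle$. One calls $v$ a \emph{L\"uroth generator}. The result extends to subfields of differential transcendence degree one of $\cF\langle u_1,\dots,u_l\rangle$ \cite[p.~164]{Kolchin}. In this setting degrees can collapse under composition: the logarithmic derivative of $u^m$ has degree one.

D'Alfonso, Jeronimo and Solern\'o \cite{DJS14} gave the first quantitative version. For $n$ generators of order at most $e$ and degree at most $d$, they bounded the order of $v$ optimally and showed that
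\[
\deg v\le\min\{(d+1)^{(e+1)n},\ (nd(e+1)+1)^{2e+1}\}.
\]
Freitag and Li \cite{FL} refined this estimate using primitive element theorems, and \cite{DJS18} gives a bound for several indeterminates. As far as we know, all bounds obtained so far come from B\'ezout's inequality and have the order in the exponent.

\bigskip

We prove a bound that is linear in $d$, quadratic in $e$, and independent of $n$ and $l$ (see Propositions \ref{bezout} and \ref{final}).

\begin{theorem}\label{main}
Let $\cF$ be an ordinary differential field of characteristic $0$. Let $v_1,\dots,v_n\in\cF\langle u_1,\dots,u_l\rangle\setminus\cF$ have order at most $e\ge1$ and degree at most $d$. If $\cF\langle v_1,\dots,v_n\rangle=\cF\langle v\rangle$, then
\[
\deg v\le\min\{16(e+2)^2d,\ d^{2e}\}.
\]
\end{theorem}

The classical case suggests that $\deg v\le d$, or at least $\deg v\le Cd$ with an absolute constant $C$. Both statements are false.

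\begin{theorem}\label{lower}
Let $k\ge2$, $r\ge1$, $e=4k-3$ and $d=r(e+1)$. There are $v_1,v_2\in\cF\langle u\rangle$ of order at most $e$ and degree at most $d$ such that $\cF\langle v_1,v_2\rangle$ has a L\"uroth generator of degree
\[
2k^2r=\frac{(e+3)^2}{8(e+1)}\,d>\frac{ed}{8}.
\]
\end{theorem}

The dependence on $d$ in Theorem \ref{main} is optimal for each fixed order, but a factor of order $e$ remains between the two theorems. We prove the bound $(e+2)d$ only when some $v_j$ is homogeneous of nonzero degree in $v$ (Remark \ref{homog}). We also do not know whether there is a bound in terms of $d$ alone. By Theorem \ref{lower} with $r=1$, such a bound would be at least quadratic.

\bigskip

The B\'ezout term $d^{2e}$ is obtained in the spirit of \cite{DJS14}. The linear bound needs a different method. Leading coefficients of Jacobian minors of the $v_j$ and their derivatives give differentials on the $v$-line whose pullbacks have degree $O(ed)$. These bound $\deg v$, unless $v$ has two fibres of high multiplicity. In that case we use Laurent expansions along the zeros and poles of $v$. Several ingredients adapt known ideas. Lemma \ref{darboux} is a form of Darboux's count of multiple components in a pencil \cite{Jouanolou}; see \cite{CCT} for a related use of Jacobian minors. Lemma \ref{tensor} uses a polynomial of minimal degree in the manner of MacLane's key polynomials \cite{MacLane}. Lemma \ref{expansion} contains the formal index computation of Malgrange \cite{Malgrange}.

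Algorithms that compute a L\"uroth generator are given in \cite{GaoXu} and \cite{DJS14}, and in \cite{LW} for several derivations.

\bigskip

The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and introduces leading coefficients and heights. Section \ref{sec:tensors} contains the Jacobian estimates and a choice of generator adapted to them. In Section \ref{sec:bound} we prove the local estimates and complete the proof of Theorem \ref{main}. Section \ref{sec:examples} gives the examples that prove Theorem \ref{lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

We write $\cF\{u\}$ for the ring of differential polynomials, $\cF\langle u\rangle$ for its fraction field, $f^{[i]}=f,f',\dots,f^{(i)}$, and $\partial_b=\partial/\partial u^{(b)}$. The \emph{degree} of a fraction in lowest terms is the larger of the total degrees of its numerator and denominator. Its \emph{order} is defined in the same way.

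It suffices to prove Theorem \ref{main} for $l=1$. Indeed, take new indeterminates $a_i,b_i,u$, replace $\cF$ by $\cF\langle a,b\rangle$, and substitute $a_i+b_iu$ for $u_i$. This does not raise orders, and it preserves the degree of every polynomial. It also preserves coprimality, because $a_i\mapsto a_i+b_iu$ is an automorphism of $\cF\{a,b,u\}$. We may further assume that $\cF$ is algebraically closed. Finally, we may replace $v$ by a homographic transform over $\cF$, which has the same order and degree.

We write $v_j=P_j/Q_j$ and $v=P/Q$ in lowest terms, and put
\[
\cG=\cF\langle v\rangle,\quad m=\deg v,\quad \varepsilon=\ord v,\quad s=\partial_\varepsilon v,\quad K_0=\cF(u^{[\varepsilon]}),\quad z_i=u^{(\varepsilon+i)}\ \ (i\ge1).
\]
Then $s\in K_0^*$, and
\begin{equation}\label{triang}
v^{(i)}-sz_i\in K_0[z_1,\dots,z_{i-1}]\qquad(i\ge1).
\end{equation}
So $K_0[z_1,\dots,z_i]=K_0[v',\dots,v^{(i)}]$, and an element of $\cG$ has order at most $\varepsilon+i$ exactly when it lies in $\cF(v^{[i]})$.

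Let $N\ge0$ be the least integer such that all $v_j$ lie in $\cF(v^{[N]})$. Then $N\le e$. A nonconstant element of $\cF(v)$ has degree at least $m$, so $N=0$ implies $m\le d$. From now on we assume $N\ge1$ and put
\[
D=4Nd.
\]

\subsection{Leading coefficients and tensors}

Order the monomials in $z$ lexicographically, with $z_1<z_2<\cdots$. Write $\lc(f)z^{\beta(f)}$ for the leading term of a nonzero $f\in K_0[z]$, and extend $\lc$ and $\beta$ to $\cF\langle u\rangle^*$ by taking quotients. Clearly $\deg\lc(f)\le\deg f$.

A \emph{tensor of weight} $k\in\mathbb Z$ is a rational $k$-differential $\theta=\phi(v)(\rd v)^k$ with $\phi\in\cF(v)^*$. The tensors form a multiplicative group. The \emph{value} of $\theta$ is $\phi(v)s^k\in K_0^*$, and it is unchanged if $\theta$ is rewritten in terms of a homographic transform of $v$. The degree and the valuations of a tensor are by definition those of its value.

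By \eqref{triang}, for $f\in\cG^*$ the coefficient $\lc(f)$ is the value of a unique tensor $\tau(f)$ whose weight is the sum of the entries of $\beta(f)$. The map $\tau$ is a homomorphism.

\subsection{Places and heights}

A \emph{place} is a prime divisor $p$ of the projective space with affine coordinates $u^{[\varepsilon]}$, and $|p|$ is its degree. An \emph{affine} place is given by an irreducible $R\in\cF[u^{[\varepsilon]}]$, and $\nu_p$ is the $R$-adic valuation of $\cF\langle u\rangle$. For the hyperplane at infinity $p_*$, the value $\nu_{p_*}(f)$ is the degree of the denominator of $f$ minus that of its numerator. We have $\sum_p|p|\nu_p(f)=0$ for $f\in K_0^*$, and
\begin{equation}\label{lcineq}
\nu_p(A)\le\nu_p(\lc A)\qquad\text{for }0\ne A\in K_0[z].
\end{equation}

For $A_1,\dots,A_r\in K_0[z]$, not all zero, we define the \emph{height}
\[
\hgt(A_1:\dots:A_r)=-\sum_p|p|\min_i\nu_p(A_i).
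\]
It is invariant under scaling by $K_0^*$. For polynomials of $\cF\{u\}$ without a common factor it equals their largest degree. Hence $\hgt(A:B)=\deg(A/B)$ when $A,B$ are coprime in $K_0[z]$.

Put $t_\lambda=v-\lambda$ for $\lambda\in\cF$, and $t_\infty=1/v$. A place $p$ \emph{lies over} $\lambda$ if $\mu_p:=\nu_p(t_\lambda)>0$. In that case we set
\[
\omega_p=\nu_p(\partial_\varepsilon t_\lambda/t_\lambda)\ge-1.
\]
For every $\lambda$, the sum of $|p|\mu_p$ over the places over $\lambda$ is $m$. The places over $0$ and $\infty$ are the \emph{zeros} and \emph{poles} of $v$.

\begin{remark}\label{infty}
Let $\bar f$ be the quotient of the forms of top degree in the numerator and denominator of $f$. If $\bar f\notin\cF$, then the elements $\overline{f^{(i)}}=\bar f^{(i)}$ are algebraically independent over $\cF$. Consequently, if $p_*$ lies over no point, then $\nu_{p_*}$ is trivial on $\cG$. If $p_*$ lies over $\lambda$, then for nonzero $A\in\cF\{t_\lambda\}$ the value $\nu_{p_*}(A)$ is $\mu_{p_*}$ times the least degree of a monomial of $A$.
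\end{remark}

\subsection{Linear operators on Laurent series}

Let $\Bbbk$ be a field of characteristic $0$, and let $\val$ be the $x$-adic valuation of $\Bbbk((x))$. We will often use the fact that a subspace of codimension at most $t$ in $\Bbbk[[x]]$ contains $r$ series with distinct valuations at most $r-1+t$.

\begin{lemma}\label{cramer}
Let $\ell=\sum_{j=0}^r\ell_j(\rd/\rd x)^j$ with $\ell_j\in\Bbbk((x))$, and let $\xi_0,\dots,\xi_r$ be nonzero Laurent series with distinct valuations. Then
\[
\val\ell_j\ge j+\min_i\big(\val\ell(\xi_i)-\val\xi_i\big)\qquad(0\le j\le r).
\]
\end{lemma}

\begin{proof}
Put $e_i=\val\xi_i$. Then $x^{-e_i}\ell(\xi_i)=\sum_j(x^{j-e_i}\xi_i^{(j)})(x^{-j}\ell_j)$. The matrix $(x^{j-e_i}\xi_i^{(j)})$ has entries in $\Bbbk[[x]]$. Modulo $x$, its determinant is a nonzero multiple of the Vandermonde determinant of the $e_i$. So the matrix is invertible over $\Bbbk[[x]]$.
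\end{proof}

\section{Tensors attached to a L\"uroth generator}\label{sec:tensors}

\subsection{Jacobian minors and a first bound}

Differentials are taken over $\cF$. The derivation acts on $1$-forms by $(f\,\rd g)'=f'\,\rd g+f\,\rd g'$.

\begin{lemma}\label{basis}
There is a transcendence basis $f_1,\dots,f_{2N}$ of $\cF(v^{[2N-1]})$ over $\cF$ with the following properties for each $r\le2N$.
\begin{enumerate}
\item[(a)] $\{f_1,\dots,f_r\}=\{v_j^{(i)}:1\le j\le n,\ 0\le i<i_j\}$ for some $i_1,\dots,i_n\ge0$.
\item[(b)] The $r\times r$ minors of $(\partial_bf_a)_{a\le r,\,b\ge0}$ are quotients of polynomials of degree at most $r(2d-1)$ by a common denominator of degree at most $2rd$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the $v_j^{(i)}$ by increasing $i$, and for equal $i$ by increasing $j$. Select those that are transcendental over the field generated by their predecessors. If $v_j^{(i)}$ is not selected, differentiating its minimal equation shows that $v_j^{(i+1)}$ is not selected either. So (a) holds, and the number $n_i$ of selected $i$th derivatives is nonincreasing in $i$.

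The sum $n_0+\dots+n_I$ is the transcendence degree of $\cF(v_1^{[I]},\dots,v_n^{[I]})\subseteq\cF(v^{[N+I]})$. For large $I$ this field contains $v^{[N-1]}$. It also contains $v_j^{[I]}$ for a $v_j$ that involves $v^{(N)}$. The sum is therefore $N+I+1$ for large $I$. Hence all $n_i\ge1$ and $\sum_i(n_i-1)=N$. It follows that $n_i=1$ for $i\ge N$ and $n_0+\dots+n_{N-1}=2N$. We take the first $2N$ selected elements.

The form $Q_j^2\,\rd v_j$ and all its derivatives have polynomial coefficients of degree at most $2d-1$. By (a),
\[
\rd f_1\wedge\dots\wedge\rd f_r=\pm\prod_jQ_j^{-2i_j}\bigwedge_j\bigwedge_{i<i_j}(Q_j^2\,\rd v_j)^{(i)},
\]
which proves (b).
\end{proof}

\begin{proposition}\label{bezout}
We have $m\le d^{2N}$.
\end{proposition}

\begin{proof}
Let $Y$ be a new indeterminate. For each of the $2N$ basis elements $v_j^{(i)}$, consider $(P_j(Y)-v_jQ_j(Y))^{(i)}\in\cG[Y^{[\varepsilon+2N-1]}]$. These polynomials have degree at most $d$ and vanish at $u$. Their differentials at $u$ are the forms $(Q_j\,\rd v_j)^{(i)}$, which are independent by Lemma \ref{basis}(a). So their zero set is smooth of dimension $\varepsilon$ at $u$.

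By \eqref{triang}, the locus of $u^{[\varepsilon+2N-1]}$ over $\cG$ has dimension $\varepsilon$, so it is a component of this zero set. It projects densely onto the hypersurface $P(Y)=vQ(Y)$, which is irreducible over $\cG$ and has degree $m$. B\'ezout's inequality and the fact that linear projections do not raise degrees \cite[Theorem 1, Lemma 2]{Heintz} give the result.
\end{proof}

\begin{lemma}\label{darboux}
We have $\sum|p|(\omega_p+1)\le D$, where $p$ runs over all places that lie over a point.
\end{lemma}

\begin{proof}
Write $\rd f_1\wedge\dots\wedge\rd f_{2N}=J\,\rd v\wedge\dots\wedge\rd v^{(2N-1)}$ with $J\ne0$. For $b\le\varepsilon$, the minor taken with respect to $u^{(b)},z_1,\dots,z_{2N-1}$ is $Js^{2N-1}\partial_bv$. By Lemma \ref{basis}(b),
\[
\sum_p|p|\big(\nu_p(s)-\min_b\nu_p(\partial_bv)\big)=\hgt(\partial_0v:\dots:\partial_\varepsilon v)\le2N(2d-1).
\]
Every bracket on the left is nonnegative. If $p$ is an affine place over $\lambda$, then $\min_b\nu_p(\partial_bt_\lambda/t_\lambda)=-1$, so the bracket is $\omega_p+1$. If $p_*$ lies over $\lambda$, this minimum is $1$ by Euler's identity, so the bracket is $\omega_{p_*}-1$. Finally, $2N(2d-1)+2\le D$.
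\end{proof}

\subsection{Tensors of small degree}

We call a group $\Gamma$ of tensors \emph{admissible} if its elements of weight $0$ are exactly those of $\cF^*$, and if $\eta^q\in\Gamma$ with $q\ge1$ implies $\eta\in\Gamma$.

\begin{lemma}\label{tensor}
For every admissible $\Gamma$ there is a tensor $\eta\notin\Gamma$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $\deg\eta\le D$;
\item[(b)] there are $q\ge1$ and a nonconstant $\psi\in\cF(v)$ such that $\eta^q\in\psi\Gamma$ and $\deg(\eta\,\rd\psi/\psi)\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_r=\cF(f_1,\dots,f_r)$, and let $r$ be maximal with $\tau(E_r^*)\subseteq\Gamma$. The map $-\beta$ is a valuation of $\cF(v^{[2N-1]})$ with value group $\mathbb Z^{2N-1}$ and residue field $\cF(v)$. Its restriction to $E_r$ has residue field $\cF$. We use Abhyankar's inequality \cite[Ch.~VI, \S10.3]{Bourbaki}: in an extension of valued fields, the increase in rational rank plus the residual transcendence degree is at most the transcendence degree. It shows that $\beta(E_r^*)$ has rank at least $r$. In particular $r<2N$.

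Choose $g_1,\dots,g_r\in E_r^*$ with linearly independent exponents $\beta(g_i)$. They form a transcendence basis of $E_r$. Next choose a nonzero $g\in E_r[f_{r+1}]$ with $\tau(g)\notin\Gamma$, of minimal degree in $f_{r+1}$. By minimality, $\tau(\partial g/\partial f_{r+1})\in\Gamma$. For some $J_0\in E_r^*$ we have
\begin{equation}\label{wedge}
\rd f_1\wedge\dots\wedge\rd f_{r+1}=J_1\,\frac{\rd g_1}{g_1}\wedge\dots\wedge\frac{\rd g_r}{g_r}\wedge\frac{\rd g}{g},\qquad J_1=\frac{J_0\,g}{\partial g/\partial f_{r+1}}.
\end{equation}
Put $\eta=\tau(J_1)$. Then $\eta\in\tau(g)\Gamma$, so $\eta\notin\Gamma$.

We evaluate \eqref{wedge} on $r+1$ of the derivations $X_0=\partial_\varepsilon$ and $X_i=z_i\,\partial/\partial z_i$ $(i\ge1)$. The left side becomes a monomial in $z$ times a Jacobian minor. If this is nonzero, its leading coefficient has degree at most $D$, by Lemma \ref{basis}(b). For the right side, note that for $f\ne0$, up to terms of lexicographically negative exponent,
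\[
X_0f/f\equiv\partial_\varepsilon\lc(f)/\lc(f),\qquad X_if/f\equiv\beta(f)_i\quad(i\ge1).
\]

Suppose that $\beta(g)$ is independent of the $\beta(g_i)$. We can then choose $r+1$ derivations $X_i$ with $i\ge1$ so that the determinant on the right has a nonzero integer as its leading term. This gives (a).

Otherwise $\tilde g=g^q\prod g_i^{-q_i}$ has exponent $0$ for some integers $q\ge1$ and $q_i$. The function $\psi=\tau(\tilde g)$ satisfies $\eta^q\in\psi\Gamma$, so it is nonconstant. In \eqref{wedge} we may replace $\rd g/g$ by $\rd\tilde g/(q\tilde g)$. Choose $X_0$ and $r$ further derivations on which the $\beta(g_i)$ have a nonzero minor. The leading term of the determinant is then a nonzero rational multiple of $\partial_\varepsilon\psi/\psi$, which is the value of $\rd\psi/\psi$. This gives (b).
\end{proof}

\subsection{Choice of the generator}

\begin{proposition}\label{normal}
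Suppose that $m>9D$. After a homographic change of $v$, there are integers $a\ne0$ and $k\ge0$ such that $\deg\big(v^a(s/v)^k\big)\le D$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{tensor} with $\Gamma=\cF^*$. In case (a), $\eta$ has nonzero weight, since $m>D$. In case (b), $\eta\,\rd\psi/\psi$ has weight $1$. Inverting if necessary, we obtain a tensor $\theta$ of weight $k\ge1$ and degree at most $D$.

Let $\Gamma$ now consist of the tensors $\eta$, of any weight $w$, such that $\eta^k\in\cF^*\theta^w$. This group is admissible, and Lemma \ref{tensor} leaves two possibilities.

(i) Some tensor $\eta\notin\Gamma$, of weight $w$ say, has degree at most $D$. Then $\psi=\eta^k/\theta^w$ is a nonconstant function of $v$. Every place over a zero or pole of $\psi$ is a zero or pole of the value of $\eta$ or of $\theta$. These places therefore have total degree at most $4D$.

(ii) Case (b) of the lemma holds and $\eta\,\rd\psi/\psi\in\Gamma$. Then $\theta^q=c\,\psi^k(\rd\psi/\psi)^{qk}$ with $c\in\cF^*$. If $p$ lies over a zero or pole $\lambda$ of $\psi$, then
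\[
q\,\nu_p(\theta)=k\mu_p\val_\lambda\psi+qk\,\omega_p.
\]
Multiply by $|p|$ and sum over all these places. The first terms on the right add up to $km\sum_\lambda\val_\lambda\psi=0$, so $\sum|p|\omega_p\ge-D$. Lemma \ref{darboux} then gives $\sum|p|\le2D$.

In both cases, change $v$ so that $0$ is a zero and $\infty$ is a pole of $\psi$. The poles of $s/v$ are simple and lie among the zeros and poles of $v$. Hence $\deg(s/v)\le4D$.

Some tensor of degree at most $D$ has the form $\phi(v)(\rd v/v)^{k'}$ with $\phi$ nonconstant. In case (i), one of $\eta$ and $\theta$ has this form, because $\psi$ is nonconstant. In case (ii), $\theta$ has this form, because $\psi(0)=0$ and $\rd\psi/\psi$ has a simple pole at $0$.

Suppose that $\phi$ has a zero or a pole $\lambda\in\cF^*$, and let $p$ lie over $\lambda$. Then $\nu_p(s/v)\ge\mu_p-1$. If $\nu_p(s/v)=0$, then $\mu_p=1$ and the tensor has valuation $\val_\lambda\phi$ at $p$. Such places have total degree at most $D$. For the other places over $\lambda$ we have $\mu_p\le2\nu_p(s/v)$. Thus $m\le D+8D$, a contradiction. So $\phi=cv^a$ with $a\ne0$. Inverting the tensor if necessary makes $k'\ge0$.
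\end{proof}

\section{Local estimates and degree bound}\label{sec:bound}

For the moment $v$ is any L\"uroth generator. Put
\[
y=v'/v,\qquad\sigma_p=\nu_p(s/v).
\]
At a zero or pole of $v$ we have $\sigma_p=\omega_p\ge-1$. At all other places $\sigma_p\ge0$. Moreover $\sigma_{p_*}\ge1$ and $\sum_p|p|\sigma_p=0$.

For a nonzero $B\in\cF\{y\}$, let $k(B)$ be the degree of its leading monomial in the lexicographic order with $y<y'<\cdots$. Then $B\in K_0[z]$ and $\lc B\in\cF^*(s/v)^{k(B)}$, so \eqref{lcineq} gives
\begin{equation}\label{trivial}
\nu_p(B)\le k(B)\sigma_p.
\end{equation}

\subsection{Laurent expansions at a place}\label{sec:laurent}

Let $p$ be an affine place with equation $R$. The local ring $\cF\{u\}_{(R)}$ is a differential ring. Let $\Bbbk$ be its residue field. Taylor's formula
\[
\hat f=\sum_{i\ge0}(f^{(i)}\bmod R)\,\frac{x^i}{i!}
\]
defines a homomorphism from this ring to $\Bbbk[[x]]$ that carries the derivation to $\rd/\rd x$ and maps $\cF$ into $\cF[[x]]$. Since $R$ does not divide $R'$, we have $\val\hat R=1$. So the map extends to $\cF\langle u\rangle\to\Bbbk((x))$, and $\val\hat f=\nu_p(f)$.

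Put $L_f=\sum_b\widehat{\partial_bf}\,(\rd/\rd x)^b$, and let $T_p$ be the hyperplane of those $\xi\in\Bbbk[[x]]$ with $L_R(\xi)(0)=0$. Writing $f$ as a power of $R$ times a unit shows that
\begin{equation}\label{Lf}
\val L_f(\xi)\ge\nu_p(f)\quad(\xi\in T_p),\qquad\val L_f(\xi)\ge\nu_p(f)-1\quad(\xi\in\Bbbk[[x]]).
\end{equation}
Let $W_p=\hat v^{-1}L_v(T_p)\subseteq\Bbbk[[x]]$. Since $L_y=(\rd/\rd x)\circ\hat v^{-1}L_v$, the space $L_y(T_p)$ consists of the derivatives of the elements of $W_p$.

\begin{lemma}\label{expansion}
The space $W_p$ has codimension at most $\sigma_p+1$ in $\Bbbk[[x]]$. If $\hat y=\nu_p(v)/x+\sum_{j\ge0}c_jx^j$, then for every $M$ the field $\cF(c_0,\dots,c_{M-1})$ has transcendence degree at least $M-\sigma_p-1$ over $\cF$.
\end{lemma}

\begin{proof}
Write $L=\hat v^{-1}L_v=\sum_{b\le\varepsilon}a_b(\rd/\rd x)^b$, and put $\chi=\max_b(b-\val a_b)\ge\varepsilon-\sigma_p$. Then $L(x^j)=I(j)x^{j-\chi}+\cdots$ for a nonzero polynomial $I$. So for large $M$, the operator $L$ maps $x^{M+\chi}\Bbbk[[x]]\subseteq T_p$ onto $x^M\Bbbk[[x]]$. Its kernel has dimension at most $\varepsilon$. Hence $W_p/x^M\Bbbk[[x]]$ has dimension at least $M+\chi-1-\varepsilon\ge M-\sigma_p-1$.

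An $\cF$-linear derivation $X$ of $\Bbbk$ acts on series coefficientwise, and $X\hat f=L_f(X\hat u)$. As $X$ varies, $X\hat u$ runs over $T_p$. So the series $\sum_j(Xc_j)x^j$ run over $L_y(T_p)$, which has codimension at most $\sigma_p+1$. This proves the second assertion.
\end{proof}

We call $p$ \emph{rigid} if it is an affine zero or pole of $v$ and $1\notin W_p$. A rigid place has $\sigma_p\ge0$. Let $n_{\rm rig}$ be the total degree of the rigid places. By Lemma \ref{darboux}, $n_{\rm rig}\le D$. Define
\[
\delta_p=\begin{cases}
N+\sigma_p+1&\text{if $p$ is rigid},\\
0&\text{if $p$ is any other zero or pole of $v$},\\
(N+2)\sigma_p&\text{if }\nu_p(v)=0.
\end{cases}
\]

\begin{lemma}\label{components}
Let $A=\sum_{i=0}^\rho v^iA_i$ and $B=\sum_{i=0}^\rho v^iB_i$, with $A_i,B_i\in\cF[y^{[N-1]}]$, be coprime in $\cF[v,y^{[N-1]}]$. For every place $p$, each of the elements $v^iA_i$ and $v^iB_i$ has valuation at least
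\[
\min\{\nu_p(A),\nu_p(B)\}-\rho\,\delta_p.
\]
\end{lemma}

\begin{proof}
Suppose first that $p$ is affine and $\nu_p(v)=\sigma_p=0$. The triangular change of variables from $z_1,z_2,\dots$ to $y,y',\dots$ is then invertible over the valuation ring of $p$ in $K_0$. The coefficients of $A$ and $B$ as polynomials in $y^{[N-1]}$ generate the unit ideal of $\cF[v]$. So $\min\{\nu_p(A),\nu_p(B)\}=0$, while all $v^iA_i$ and $v^iB_i$ are integral at $p$.

For the remaining places, let $\cE=v\,\partial/\partial v$, acting on $\cF[v,y^{[N-1]}]$. Each $v^iA_i$ is a rational linear combination of $A,\cE A,\dots,\cE^\rho A$, and likewise for $B$. So it suffices to prove that $\nu_p(\cE C)\ge\nu_p(C)-\delta_p$ for every $C$ in this ring.

Let $p$ be affine. By the chain rule, $L_C=\ell\circ\hat v^{-1}L_v$, where $\ell$ has order at most $N$ and $\ell_0=\widehat{\cE C}$. By \eqref{Lf}, $\val\ell(\xi)\ge\nu_p(C)$ for $\xi\in W_p$. If $1\in W_p$, this gives $\nu_p(\cE C)\ge\nu_p(C)$. In any case $W_p$ contains $N+1$ series with distinct valuations at most $N+\sigma_p+1$. Lemma \ref{cramer} then gives $\nu_p(\cE C)\ge\nu_p(C)-(N+\sigma_p+1)$. This suffices, because $N+\sigma_p+1\le(N+2)\sigma_p$ when $\sigma_p\ge1$.

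For $p=p_*$ we use Remark \ref{infty}. There is nothing to prove if $p_*$ lies over no point. If it lies over $0$ or $\infty$, the nonzero elements of $\cF\{y\}$ have valuation $0$, so $\nu_p(\cE C)\ge\nu_p(C)$. If it lies over $\lambda\in\cF^*$, then $\nu_p(C)$ is $\mu_p$ times the order of vanishing of $C$ at $(v,v',\dots)=(\lambda,\lambda',\dots)$. The derivation $\cE=\sum_iv^{(i)}\partial/\partial v^{(i)}$ lowers this order by at most one, and $\mu_p\le\sigma_p$.
\end{proof}

\subsection{Polynomials in the logarithmic derivative}

The next two lemmas improve on \eqref{trivial}.

\begin{lemma}\label{rigid}
If $p$ is rigid and $0\ne B\in\cF\{y\}$, then $\nu_p(B)\le k(B)(\sigma_p-1)$.
\end{lemma}

\begin{proof}
The claim is clear for $B\in\cF^*$. Otherwise let $y^{(r)}$ be the highest variable in $B$. Then $L_B=\ell\circ L_y$, where $\ell$ has order $r$ and $\ell_r$ is the expansion of $\partial B/\partial y^{(r)}$.

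Since $1\notin W_p$, the space $L_y(T_p)$ has codimension at most $\sigma_p$. It contains $r$ series with distinct valuations at most $r-1+\sigma_p$, and their images under $\ell$ have valuation at least $\nu_p(B)$. For a power series $\xi\notin T_p$, the series $L_y(\xi)$ has valuation $-2$, because $\nu_p(v)\ne0$. Its image under $\ell$ has valuation at least $\nu_p(B)-1$. Lemma \ref{cramer} gives
\[
\nu_p(\partial B/\partial y^{(r)})\ge\nu_p(B)+\min\{1-\sigma_p,\ r+1\}=\nu_p(B)-(\sigma_p-1).
\]
As $k(\partial B/\partial y^{(r)})=k(B)-1$, the lemma follows by induction.
\end{proof}

\begin{lemma}\label{vertex}
Let $p_0$ be a zero of $v$ with $\sigma_{p_0}=-1$, and let $p$ be a pole of $v$ with $\sigma_p\ge0$. Let $0\ne B\in\cF[y^{[N-1]}]$, and put $\pi=-\nu_{p_0}(B)$. Then
\[
\nu_p(B)\le\frac{N}{N+1}\,\pi\,\sigma_p.
\]
\end{lemma}

\begin{proof}
By \eqref{trivial}, $\pi\ge0$. If $p=p_*$, then $\nu_p(B)=0$ by Remark \ref{infty}. So assume that $p$ is affine, and put $\mu=\mu_p$ and $\sigma=\sigma_p$.

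Give $y^{(j)}$ the weight $j+1$, and let $B^\circ$ be the part of $B$ of highest weight $w$. In $B^\circ$ substitute $(\rd/\rd x)^j(-\mu/x)+\eta_j$ for $y^{(j)}$, where the $\eta_j$ are new variables. Call the result $\Phi\in\cF[x^{-1}][\eta_0,\dots,\eta_{N-1}]$. Let $B^*$ be the nonzero homogeneous part of $\Phi$ of lowest degree in the $\eta_j$, and let $\kappa$ be this degree. For a series $\eta$, the notation $B^*(\eta)$ means that $\eta_j$ is replaced by $(\rd/\rd x)^j\eta$. We will show that
\[
\nu_p(B)\le\kappa\sigma\qquad\text{and}\qquad\kappa\le\frac{N}{N+1}\,\pi.
\]

\emph{Step 1: degeneration.} Let $C_0,C_1,\dots$ be indeterminates. Replace the coefficients of $B$ by their Taylor series, and substitute $-\mu/x+\sum_jC_jx^j$ for $y$. This gives a series $\sum_ib_ix^i$ with $b_i\in\cF[C]$. For $i<\nu_p(B)$, the polynomial $b_i$ vanishes at the coefficients $c_j$ of $\hat y$. Similarly write $B^*(\sum_jC_jx^j)=\sum_ib_i^*x^i$.

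Give $C_j$ the weight $j+1$. All terms of $b_i$ have weight at most $w+i$. Those of weight exactly $w+i$ come from $\Phi$ and have degree at least $\kappa$, and those among them of degree $\kappa$ form $b_i^*$. So $b_i^*$ is either zero or the highest form of $b_i$ for the positive grading in which $C_j$ has degree $(\kappa+2)(j+1)-1$.

Choose $M$ so that the finitely many nonzero $b_i$ with $i<\nu_p(B)$ lie in $\cF[C_0,\dots,C_{M-1}]$. By Lemma \ref{expansion}, the ideal of relations among $c_0,\dots,c_{M-1}$ has height at most $\sigma+1$. Its ideal of highest forms has the same height \cite[\S15.8]{Eisenbud}, so it lies in a prime $\mathfrak q$ of height at most $\sigma+1$.

Let $\Bbbk_1$ be the fraction field of $\cF[C_0,C_1,\dots]/(\mathfrak q)$, and let $\eta=\sum_jC_jx^j\in\Bbbk_1[[x]]$. Then $\val B^*(\eta)\ge\nu_p(B)$. The series $X\eta$, where $X$ runs over the $\cF$-linear derivations of $\Bbbk_1$, form a subspace $W$ of codimension at most $\sigma+1$ in $\Bbbk_1[[x]]$.

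\emph{Step 2: the inequality $\nu_p(B)\le\kappa\sigma$.} We have $\partial\Phi/\partial x=\sum_j(\mu x^{-2})^{(j)}\,\partial\Phi/\partial\eta_j$. The terms of degree $\kappa-1$ in this identity show that $B^*$ is annihilated by $\sum_j(x^{-2})^{(j)}\partial/\partial\eta_j$. The same holds for all partial derivatives of $B^*$ in the $\eta_j$.

Let $f$ be $B^*$ or one of these derivatives, of positive degree and with highest variable $\eta_r$. Put $\ell=\sum_{j\le r}(\partial f/\partial\eta_j)(\eta)\,(\rd/\rd x)^j$. Then $\ell(x^{-2})=0$. Also $\ell(X\eta)=X(f(\eta))$ has valuation at least $\val f(\eta)$. Apply Lemma \ref{cramer} to $x^{-2}$ and to $r$ elements of $W$ with distinct valuations at most $r+\sigma$. We obtain
\[
\val(\partial f/\partial\eta_r)(\eta)\ge\val f(\eta)-\sigma.
\]
Starting from $B^*$, after $\kappa$ such steps we reach a nonzero element of $\cF[x^{-1}]$. Its valuation is at most $0$, so $\nu_p(B)\le\kappa\sigma$.

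\emph{Step 3: the bound for $\kappa$.} Put $\mu_0=\mu_{p_0}$, and let $h$ be a new differential indeterminate. Write $B(\mu_0h'/h)=h^{-\pi'}\tilde B$, where $\tilde B\in\cF[h^{[N]}]$ is a form of degree $\pi'$ not divisible by $h$.

By Lemma \ref{expansion}, the expansion of $y$ at $p_0$ is $\mu_0\hat h'/\hat h$ for a series $\hat h=x+h_2x^2+\cdots$ whose coefficients $h_j$ are algebraically independent over $\cF$. The constant term of the expansion of $\tilde B$ is $\tilde B(0,1,2h_2,6h_3,\dots)$, which is nonzero by homogeneity. So $\pi'=\pi$.

The substitution $y=\mu_0h'/h$ preserves weights if $h^{(j)}$ has weight $j$. Hence $B^\circ(\mu_0h'/h)=h^{-\pi}\tilde B^\circ$ for a nonzero form $\tilde B^\circ$ of degree $\pi$. Put $\gamma=-\mu/\mu_0$. For $t\in\cF^*$, the substitution maps the point
\[
\big(1,\ \gamma t,\ \gamma(\gamma-1)t^2,\ \dots,\ \gamma(\gamma-1)\cdots(\gamma-N+1)t^N\big)
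\]
to the jet of $-\mu/x$ at $x=1/t$. There $B^\circ$ has multiplicity at least $\kappa$. So $\tilde B^\circ$ has multiplicity at least $\kappa$ at all these points.

Since $\gamma<0$, any $N+1$ of the points form a basis of $\cF^{N+1}$. In the corresponding coordinates, $\tilde B^\circ$ has degree at most $\pi-\kappa$ in each variable. Therefore $\pi\le(N+1)(\pi-\kappa)$, as required.
\end{proof}

\begin{proposition}\label{hom}
Let $U,V\in\cF[y^{[N-1]}]$ be nonzero and let $\rho\ge1$. Put $H=\hgt(U:v^\rho V)$ and $k=\max\{k(U),k(V)\}$. Then
\[
\rho m\le H+kD,\qquad k\,n_{\rm rig}\le H,\qquad\rho m\le(N+2)H.
\]
\end{proposition}

\begin{proof}
Replacing $v$ by $1/v$ if necessary, we may assume that $k=k(V)$. Let $\Sigma$ be the sum of $|p|\sigma_p$ over the poles of $v$. By Lemma \ref{darboux}, $\Sigma\le D$. By \eqref{lcineq},
\[
H\ge\deg\big(v^\rho(s/v)^{k-k(U)}\big)\ge\rho m-(k-k(U))\Sigma.
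\]
Hence
\begin{equation}\label{Sigma}
\rho m\le H+k\max\{\Sigma,0\},
\end{equation}
which gives the first inequality. Next,
\begin{equation}\label{defect}
H\ge\hgt(V)=\sum_p|p|\big(k\sigma_p-\nu_p(V)\big).
\end{equation}
All terms of this sum are nonnegative by \eqref{trivial}. Lemma \ref{rigid} now gives the second inequality.

For the third we may assume $\Sigma>0$. Since $\sum_p|p|\sigma_p=0$, the zeros of $v$ with $\sigma_p=-1$ have total degree at least $\Sigma$. Let $\pi\ge k$ be the least value of $-\nu_p(V)$ at these zeros. They contribute at least $(\pi-k)\Sigma$ to \eqref{defect}. By Lemma \ref{vertex}, the poles with $\sigma_p>0$ contribute at least $\Sigma\max\{0,\,k-\pi N/(N+1)\}$. Adding the two contributions, we get
\[
H\ge\frac{\pi\Sigma}{N+1}\ge\frac{k\Sigma}{N+1}.
\]
Together with \eqref{Sigma}, this gives $\rho m\le(N+2)H$.
\end{proof}

\begin{remark}\label{homog}
Suppose that some $v_j$ is homogeneous of nonzero degree in $v,v',\dots$. Then $v_j^{\pm1}=v^\rho V/U$ with $\rho\ge1$ and $U,V$ coprime. In this case $H=\deg v_j$, and Proposition \ref{hom} gives $m\le(N+2)d$.
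\end{remark}

\subsection{Degree bound}

\begin{proposition}\label{final}
We have $m\le16(N+2)^2d$.
\end{proposition}

\begin{proof}
Since $9D\le16(N+2)^2d$, we may assume $m>9D$. Choose $v$, $a$ and $k$ as in Proposition \ref{normal}, and put $\theta=v^a(s/v)^k$. Summing $-|p|\nu_p(\theta)$ over the poles of $v^a$ and using Lemma \ref{darboux}, we get $D\ge|a|m-kD$. If $k\le N$, then $m\le(N+1)D$ and we are done.

Suppose that $k>N$. At the places with $\nu_p(v)=0$ we have $\nu_p(\theta)=k\sigma_p\ge0$. So the sum of $|p|\sigma_p$ over these places is at most $D/k\le4d$. With Lemma \ref{darboux}, this gives
\[
\sum_p|p|\delta_p\le Nn_{\rm rig}+D+4(N+2)d.
\]

Since $v$ is transcendental over $\cF\langle y\rangle$, some $v_j$ lies outside $\cF\langle y\rangle$. Write $v_j=A/B$ with $A,B$ coprime in $\cF[v,y^{[N-1]}]$, and let $\rho\ge1$ be the larger of their degrees in $v$. They remain coprime in $K_0[y,y',\dots]=K_0[z]$, so $\hgt(A:B)\le d$.

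In the notation of Lemma \ref{components}, let $U$ be a nonzero element among $A_0,B_0$, and let $V$ be a nonzero element among $A_\rho,B_\rho$. That lemma gives
\begin{equation}\label{Hbound}
H:=\hgt(U:v^\rho V)\le d+\rho\sum_p|p|\delta_p\le\rho\big((8N+9)d+Nn_{\rm rig}\big).
\end{equation}
We now apply Proposition \ref{hom}, with $k_1=\max\{k(U),k(V)\}$.

If $k_1\le2\rho N$, its first inequality and $n_{\rm rig}\le D$ give
\[
m\le H/\rho+2ND\le(8N+9)d+3ND=(12N^2+8N+9)d.
\]
If $k_1>2\rho N$, its second inequality gives $\rho Nn_{\rm rig}\le H/2$. Then \eqref{Hbound} yields $H\le2\rho(8N+9)d$, and the third inequality gives
\[
m\le2(N+2)(8N+9)d.
\]
Both bounds are at most $16(N+2)^2d$.
\end{proof}

Since $N\le e$, Propositions \ref{bezout} and \ref{final} prove Theorem \ref{main}.

\section{Examples}\label{sec:examples}

In this section $\cF$ is any ordinary differential field of characteristic $0$. The first example shows that the classical bound $\deg v\le d$ already fails in order one.

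\bigskip

\noindent\textbf{Example 1.} Let $v$ be the Chebyshev polynomial of degree $2d-1$ in $u$. Up to constant factors, $v-1=(u-1)A(u)^2$ and $v+1=(u+1)B(u)^2$, where $A$ and $B$ have degree $d-1$. Hence
\[
v_1=\frac{v'}{v-1},\qquad v_2=\frac{v'}{v+1}
\]
have order $1$ and degree at most $d$. Since $v_1/v_2=(v+1)/(v-1)$, they generate $\cF\langle v\rangle$. Here $\deg v=2d-1$.

\bigskip

The second example proves Theorem \ref{lower}.

\bigskip

\noindent\textbf{Example 2.} Let $k\ge2$, $r\ge1$, $f=u^r-1$ and $j=2k-1$. Put
\[
c_i=\frac1{i!}\Big(\frac1f\Big)^{(i)},\qquad h=c_j,\qquad v_1=\frac{h'}{h},\qquad v_2=\det\big(c_{j+a+b}\big)_{0\le a,b<k}.
\]
The orders of $v_1$ and $v_2$ are at most $j+2k-2=4k-3$.

Each $c_{j+i}$ is a nonzero rational multiple of $h^{(i)}$. So $v_2$ is a nonzero form of degree $k$ in $h,h',\dots$, and $v_2=h^kB(v_1)$ for a nonzero differential polynomial $B$. Also $v_1=(h^k)'/(kh^k)$. Therefore
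\[
\cF\langle v_1,v_2\rangle=\cF\langle h^k\rangle.
\]

By induction, $c_i=N_i/f^{i+1}$ with $\deg N_i\le ri$ and $N_i\equiv(-f')^i\pmod f$. In particular $N_i$ is coprime to $f$. It follows that
\[
\deg h^k=kr(j+1)=2k^2r,\qquad\deg v_1\le r(j+1)=2kr.
\]

The denominator of $v_2$ divides a power of $f$, and its degree is at least that of the numerator. To bound it, expand as in Section \ref{sec:laurent} along an irreducible factor of $f$. The series $1/\hat f$ has a simple pole, with residue $c$ say, so
\[
\hat c_i=(-1)^ic\,x^{-i-1}+(\text{a power series}).
\]
The polar parts of the entries of the Hankel matrix form a matrix of rank one. When the determinant is expanded by multilinearity, each nonzero term therefore uses at most one polar column. So $v_2$ has a pole of order at most $j+2k-1=4k-2$, and $\deg v_2\le r(4k-2)$.

With $e=4k-3$ and $d=r(4k-2)$, this proves Theorem \ref{lower}. The smallest case is $k=2$, $r=1$, where $e=5$, $d=6$ and the L\"uroth generator has degree $8$.

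In this family $v_2$ is homogeneous of degree one in $v=h^k$, and $N=2k-2$. So the bound of Remark \ref{homog} is attained up to a factor of $4$.

\end{document}
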